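\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\lo}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sub}{Sub}

\begin{document}

\title{Only two varieties of lattices have surjective epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a variety of lattices has surjective epimorphisms if and only if it is the trivial variety or the variety of all lattices. The same holds for bounded lattices. It follows that in every other variety of lattices some primitive positive formula defines a function that no term interpolates. Along the way we find a finite modular lattice with a proper sublattice that is epic in the class of all modular lattices.
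\end{abstract}

\maketitle

\section{Introduction}

Let $\V$ be a variety of lattices and let $\bb A\leq\bb B\in\V$. The sublattice $\bb A$ is \emph{epic} in $\bb B$, relative to $\V$, if each homomorphism from $\bb B$ to a member of $\V$ is determined by its restriction to $A$. The standard example is a three-element chain in $\bb 2\times\bb 2$, which is epic for distributive lattices because complements are unique there. This example disappears as soon as $\V$ contains a pentagon or a diamond, and in the variety of all lattices there are no proper examples at all, by J\'onsson's strong amalgamation theorem \cite{Jo}. One might expect some of the continuum many intermediate varieties to be large enough to exclude them too. Theorem \ref{main} below shows that none is: \emph{every nontrivial proper variety of lattices has a member with a proper epic sublattice}.

A variety has no proper epic subalgebras exactly when it has \emph{surjective epimorphisms}, the algebraic form of the infinite Beth definability property \cite{BH}. Campercholi \cite{Ca} characterized epic subalgebras by means of primitive positive functions. In the presence of a majority term, and so for lattices, he reduced the search for them to subalgebras of products of two factors of a special kind, and obtained a decision procedure for finitely generated varieties. Carai, Kurtzhals and Moraschini \cite{CKM,CKM2} gave analogous criteria for the weak and strong forms of the property. These results test one variety at a time. Among specific varieties of lattices, Freese \cite{Fr} found a nonsurjective epimorphism in the variety of modular lattices. Epimorphisms of lattices are also the subject of Wasserman's thesis \cite{Wa}, which we have not been able to consult.

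The closest classification known to us concerns amalgamation. Gr\"atzer, J\'onsson and Lakser \cite{GJL} in the modular case, and Day and Je\v zek \cite{DJ} in general, proved that only the trivial variety, the distributive lattices and the class of all lattices have the amalgamation property. Hence only the first and the last have strong amalgamation. Our theorem reaches this conclusion from surjectivity of epimorphisms alone.

That hypothesis is hard to use. It supplies two homomorphisms which differ somewhere, and says neither where they differ nor what their images generate. We deal with the first difficulty by nesting infinitely many copies of a configuration, so that any disagreement is visible at a prescribed place in one of the copies. We deal with the second by working with systems of inequalities in place of sublattices. A single configuration, formed by a complete quadrangle and its dual, then yields both nonmodularity and an infinite sequence of finite lattices $\bb L_k$ in the variety. From these we refute every nontrivial identity.

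Several of the tools have familiar ancestors. Pairs of maps $\beta\le\alpha$ come from McKenzie's bounded homomorphisms \cite{Mc}. The insertion $\bb Q[\bb O]$ is a relative of Day's doubling \cite{Da}, and our product of systems is a relative of the tensor and box products \cite{GW}. The extraction of a projective geometry in Theorem \ref{nonmod} follows Huhn \cite{Hu}. The coding in Lemma \ref{tree} was suggested by the two-process consensus protocol for test-and-set objects (see \cite{He}).

Section \ref{prelim} sets up systems and insertions. Section \ref{bridges} studies certain sublattices of a product of two lattices. The classification is proved in Section \ref{secmain}, and Section \ref{conseq} draws its consequences for definability and for bounded lattices.

\section{Preliminaries and Notation}\label{prelim}

Throughout, $\V$ is a nontrivial variety of lattices. We refer to \cite{Gr} for standard facts. Recall that $\V$ is closed under forming ideal lattices and adjoining new bounds, so each member of $\V$ embeds in a complete member. We write $\Sub(F^n)$ for the lattice of subspaces of $F^n$.

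\subsection{Systems}

\begin{defn}
A \emph{system} $\Sigma$ consists of disjoint sets of \emph{lower} and \emph{upper} variables, a \emph{root} $(r,s)$ with $r$ lower and $s$ upper, and a set of inequalities of the forms
\[
x\le x_1\vee\dots\vee x_n,\qquad y\ge y_1\wedge\dots\wedge y_n,\qquad x\le y,
\]
where $n\ge1$, the $x$'s are lower and the $y$'s are upper. We call these \emph{join rules}, \emph{meet rules} and \emph{mixed inequalities}. A \emph{model} of $\Sigma$ is an assignment of elements of a lattice to the variables that satisfies all the inequalities and has $r\nleq s$. The system is \emph{satisfiable} if it has a model in a member of $\V$.
\end{defn}

We often use the same symbol for a variable and its value. Systems will be combined in two ways.

The \emph{product} $\Sigma\otimes\Sigma'$ has as lower (upper) variables the pairs of lower (upper) variables, and its root is $((r,r'),(s,s'))$. Its rules are the rules of either factor, applied in one coordinate with the other held fixed. It contains $(x,x')\le(y,y')$ whenever $x\le y$ is in $\Sigma$ \emph{or} $x'\le y'$ is in $\Sigma'$. This operation is associative.

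The \emph{nest} $\Sigma_1;\dots;\Sigma_n$ is the disjoint union of the $\Sigma_i$, together with $x\le r_j$ and $y\ge s_j$ for all lower $x$ and upper $y$ of $\Sigma_i$ and all $j>i$. Here $(r_j,s_j)$ is the root of $\Sigma_j$. The root of the nest is that of $\Sigma_1$. Since $r_1\le r_j$ and $s_j\le s_1$, a model of the nest restricts to a model of each $\Sigma_j$. Let $\Sigma^{(n)}$ be the nest of $n$ copies of $\Sigma$. We call $\Sigma$ \emph{repeatable} if every $\Sigma^{(n)}$ is satisfiable. By compactness, the infinite nest $\Sigma;\Sigma;\cdots$ then has a model in a complete member of $\V$.

We say that $\Sigma$ is a \emph{coarsening} of $\Sigma'$ if each variable $z$ of $\Sigma$ can be assigned a nonempty set $z^*$ of variables of $\Sigma'$ of the same kind so that:
\begin{itemize}
\item $r'\in r^*$ and $s'\in s^*$;
\item for each mixed inequality $x\le y$ of $\Sigma$, all $x'\le y'$ with $x'\in x^*$ and $y'\in y^*$ are in $\Sigma'$;
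\item for each join rule $x\le\bigvee x_i$ of $\Sigma$, repeated use of the join rules of $\Sigma'$ puts each member of $x^*$ below a join of members of $\bigcup x_i^*$; and dually for meet rules.
\end{itemize}

\begin{lem}\label{coarse}
If $\Sigma$ is a coarsening of $\Sigma'$ and $\Xi\otimes\Sigma'$ is repeatable, then $\Xi\otimes\Sigma$ is repeatable.
\end{lem}
\begin{proof}
Take a model of $(\Xi\otimes\Sigma')^{(n)}$ in a complete member of $\V$. In each copy, give a lower variable $(\xi,z)$ the join of the values of $\{\xi\}\times z^*$, and an upper variable the corresponding meet. The inequalities inside each copy follow from the definition. Lower roots have only increased and upper roots have only decreased, which gives the remaining conditions.
\end{proof}

\subsection{Slots}

A \emph{slot} of a lattice $\bb Q$ is a pair $(p,q)$ with $q<p$ such that, for every $c\in Q$,
\[
(p\le c\ \text{ or }\ c\wedge p\le q)\qquad\text{and}\qquad(c\le q\ \text{ or }\ p\le c\vee q).
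\]
A finite lattice with a chosen slot is regarded as a system. It has a lower and an upper variable for each element, all the inequalities of the three forms that are true in the lattice, and root $(p,q)$. Its models are the pairs of a join-preserving map $\beta$ and a meet-preserving map $\alpha$ with $\beta\le\alpha$ and $\beta(p)\nleq\alpha(q)$. (Only binary joins and meets are meant.)

Given a slot of $\bb Q$ and a lattice $\bb O$, let $\bb Q[\bb O]$ be the disjoint union of $\bb Q$ and $\bb O$, with $\bb O$ placed between $q$ and $p$. Both are sublattices of it. For $o\in O$ and $c\in Q$, the meet $o\wedge c$ is $o$ if $p\le c$, and is $p\wedge c=q\wedge c$ otherwise. Joins are dual. A slot of $\bb O$ remains a slot of $\bb Q[\bb O]$.

\begin{lem}\label{slot}
Suppose $\V$ has surjective epimorphisms and $\bb Q\in\V$ has a slot. Then $\V_{\bb Q}:=\{\bb O\mid\bb Q[\bb O]\in\V\}$ is a nontrivial variety with surjective epimorphisms.
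\end{lem}
\begin{proof}
The construction preserves embeddings and surjections, and $\bb Q[\prod\bb O_i]$ embeds in $\prod\bb Q[\bb O_i]$ for a nonempty family. Each homomorphism $\bb 2\to\{q,p\}$ extends by the identity to a homomorphism $\bb Q[\bb 2]\to\bb Q$, and these maps separate points. So $\V_{\bb Q}$ is a variety containing $\bb 2$.

Let $\bb A$ be a proper sublattice of $\bb B\in\V_{\bb Q}$. There are distinct $g_1,g_2:\bb Q[\bb B]\to\bb D\in\V$ that agree on $\bb Q[\bb A]$. Pair both with the natural map $\bb Q[\bb B]\to\bb Q[\bb 1]$. We may then identify $\bb Q$ with its image, and the sublattice $\bb O$ generated by $g_1(B)\cup g_2(B)$ is disjoint from $Q$ and lies between $q$ and $p$. As $(p,q)$ is a slot of $\bb Q$, the set $Q\cup O$ is a sublattice isomorphic to $\bb Q[\bb O]$. Hence $\bb O\in\V_{\bb Q}$, and the restrictions $g_1,g_2:\bb B\to\bb O$ show that $\bb A$ is not epic.
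\end{proof}

\section{Sublattices of a product of two lattices}\label{bridges}

\begin{defn}
A \emph{bridge} between bounded lattices $\bb C$ and $\bb C'$ is a sublattice $\bb A\le\bb C\times\bb C'$ containing $(0,0)$ and $(1,1)$, such that $(c,c')\in A$, $d\le c$ and $c'\le d'$ imply $(d,d')\in A$.
\end{defn}

The order relation of $\bb C$ is a bridge between $\bb C$ and itself. For $\bb C=\bb 2$ it is the chain mentioned in the introduction.

\begin{lem}\label{maps}
Let $\bb A$ be a bridge and $(r,r'),(s,s')\in A$. Let $\bb B\le\bb C\times\bb C'$ contain $A$ and $(r,r'\wedge s')$, and let $g_1,g_2:\bb B\to\bb D$ be homomorphisms that agree on $A$. Then
\begin{align*}
f_i(u)&:=g_i(u,r'\wedge s')\quad(u\le r), & e(u')&:=g_1(0,u')\quad(u'\in C'),\\
F_i(u')&:=g_i(r\vee s,u')\quad(u'\ge s'), & E(u)&:=g_1(u,1)\quad(u\in C)
\end{align*}
define homomorphisms. For $i,j\in\{1,2\}$, each of the following inequalities holds whenever its terms are defined.
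\begin{enumerate}
\item $f_i(u)\le F_i(u')$ and $e(u')\le E(u)$, for all $u,u'$.
\item $f_i(u)\le E(u)$ and $e(u')\le F_i(u')$.
\item If $(u,u')\in A$, then
\[
f_i(u)\le f_j(u)\vee e(u'),\qquad F_i(u')\ge F_j(u')\wedge E(u),\qquad f_i(u)\le F_j(u').
\]
\end{enumerate}
\end{lem}
\begin{proof}
Put $b:=(r,r'\wedge s')$. The pairs $(0,u')$ and $(u,1)$ are in $A$. The other two arguments are $b\wedge(u,1)$ and $b\vee(s,u')$, so they are in $B$. Items (1) and (2) are images under $g_i$ of inequalities in $\bb B$. For (3), the maps $g_1,g_2$ agree on the three elements
\[
(u,r'\wedge s')\vee(0,u'),\qquad(r\vee s,u')\wedge(u,1),\qquad(u,u')
\]
of $A$. When $u\le r$ and $u'\ge s'$, the last of these lies between $(u,r'\wedge s')$ and $(r\vee s,u')$.
\end{proof}

\begin{lem}\label{force}
Suppose $\V$ has surjective epimorphisms and $\bb A$ is a bridge between members of $\V$. For $n\ge1$ let $(r_n,r'_n),(s_n,s'_n)\in A$, with $r_n\le r_{n+1}$, $s'_{n+1}\le s'_n$ and $(r_1,s'_1)\notin A$. Then there are $m$, $\bb D\in\V$ and maps as in Lemma \ref{maps}, formed with the pairs of index $m+1$, such that
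\[
f_1(r_m)\nleq F_2(s'_m).
\]
\end{lem}
\begin{proof}
Let $\bb B$ be generated by $A$ and all $b_n:=(r_n,r'_n\wedge s'_n)$. Since $b_1\notin A$, there are distinct $g_1,g_2:\bb B\to\bb D\in\V$ that agree on $A$. After possibly exchanging them, $g_1(b_m)\nleq g_2(b_m)$ for some $m$.

Suppose $f_1(r_m)\le F_2(s'_m)$. Then $g_1(b_m)\le f_1(r_m)\vee e(s'_m)\le F_2(s'_m)$. Also $g_1(b_m)\le g_1(r_m,r'_m)=g_2(r_m,r'_m)$. Hence
\[
g_1(b_m)\le g_2\bigl((r_{m+1}\vee s_{m+1},s'_m)\wedge(r_m,r'_m)\bigr)=g_2(b_m),
\]
a contradiction.
\end{proof}

Let $P$ be the system with lower variables $f_1,f_2,e$, upper variables $F_1,F_2,E$, root $(f_1,F_2)$, and inequalities
\[
f_i\le f_j\vee e,\qquad F_i\ge F_j\wedge E,\qquad f_i\le F_i,\qquad e\le E\qquad(\{i,j\}=\{1,2\}).
\]

\begin{lem}\label{P}
If $\V$ has surjective epimorphisms and $\Sigma$ is repeatable, then $\Sigma\otimes P$ is repeatable.
\end{lem}
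\begin{proof}
Put $\Theta_j:=(\Sigma\otimes P)^{(j)}$, to be omitted from a nest when $j=0$. We show by induction on $j$ that $\Sigma^{(n)};\Theta_j$ is satisfiable for all $n\ge1$. The case $j=0$ is the hypothesis.

Assume the statement for $j$, fix $n$, and let $\Pi:=\Sigma^{(n+1)}$. By compactness, some bounded $\bb C\in\V$ contains a model of the infinite nest $\Pi;\Pi;\cdots$ followed by $\Theta_j$. Let $(r_i,s_i)$ be the root of the $i$th copy of $\Pi$. Apply Lemma \ref{force} to the order relation of $\bb C$, with $r'_i=r_i$ and $s'_i=s_i$.

The resulting maps $f_1,f_2,e$ are defined at every lower value $x$ of the $m$th copy, and $F_1,F_2,E$ at every upper value $y$. Assign $f_i(x)$ to $(x,f_i)$ and $e(x)$ to $(x,e)$, and likewise for upper variables. By Lemmas \ref{maps} and \ref{force} this is a model of $\Pi\otimes P$. Its lower values are below $g_1(r_{m+1},r_{m+1})$ and its upper values are above $g_1(s_{m+1},s_{m+1})$. So assigning $g_1(z,z)$ to each variable $z$ of $\Theta_j$ extends it to a model of $(\Pi\otimes P);\Theta_j$.

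In the first $n$ copies of $\Sigma$ inside $\Pi$, keep only the variables $(x,f_1)$ and $(y,F_2)$. What remains is a model of $\Sigma^{(n)};(\Sigma\otimes P);\Theta_j$, which completes the induction.
\end{proof}

Let $R$ be the system with lower variables $0,1,2$, upper variables $\bar0,\bar1,\bar2$, root $(0,\bar 2)$, and inequalities
\[
0\le1\vee2,\qquad i\le\bar\imath,\qquad\bar\imath\ge\bar\jmath\wedge\bar k\qquad(\{i,j,k\}=\{0,1,2\}).
\]
Its dual $R^\partial$ has root $(2,\bar0)$ and inequalities $\bar0\ge\bar1\wedge\bar2$, $i\le\bar\imath$ and $i\le j\vee k$.

\begin{lem}\label{R}
If $\V$ has surjective epimorphisms and $\Sigma$ is repeatable, then $\Sigma\otimes R$ and $\Sigma\otimes R^\partial$ are repeatable.
\end{lem}
\begin{proof}
The variables of $P^{\otimes N}$ are words of length $N$. Put $x:=f_1^N$, $a_N:=f_2^N$, $U_N:=E^N$ and, for $0\le j<N$,
\[
a_j:=f_2^{\,j}\,e\,f_1^{N-j-1},\qquad U_j:=E^jF_2^{N-j},\qquad V_j:=E^jF_1F_2^{N-j-1}.
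\]
The root is $(x,U_0)$, and the inequalities of $P^{\otimes N}$ give
\begin{gather}
x\le a_0\vee\dots\vee a_N,\qquad x\le V_j,\qquad a_i\le U_j\quad(i\ne j),\label{w1}\\
U_j\ge V_j\wedge U_{j+1},\qquad V_j\ge U_j\wedge U_{j+1}.\label{w2}
\end{gather}
Let $R_N$ have lower variables $0,1,2$, upper variables $U_j,V_j$ as above, and root $(0,U_0)$. Its inequalities are (\ref{w2}), $0\le1\vee2$, $0\le V_j$, $1\le U_j$ for odd $j$, and $2\le U_j$ for even $j$. This is a coarsening of $P^{\otimes N}$, with $0^*=\{x\}$, $1^*=\{a_j\mid j\text{ even}\}$ and $2^*=\{a_j\mid j\text{ odd}\}$.

By Lemmas \ref{P} and \ref{coarse}, each $\Sigma\otimes R_N$ is repeatable. By compactness, so is $\Sigma\otimes\bigcup_NR_N$. Finally, $R$ is a coarsening of $\bigcup_NR_N$, with $\bar0^*$ the set of all $V_j$, $\bar1^*=\{U_j\mid j\text{ odd}\}$ and $\bar2^*=\{U_j\mid j\text{ even}\}$. Since $P$ is isomorphic to its dual, the dual argument handles $R^\partial$.
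\end{proof}

The next lemma describes the configuration that produces pentagons. In a projective geometry, (a) is satisfied by a complete quadrangle $u_{00},u_{10},u_{21},u_{22}$ with diagonal points $u_{20}$ and $v_1\wedge v_2$. Condition (b) is its dual, and (c) matches the two configurations with the diagonal points exchanged.

\begin{lem}\label{pent}
In the setting of Lemma \ref{maps}, suppose we have elements $u_h\le r$ of $\bb C$ and $u'_h\ge s'$ of $\bb C'$ for $h\in\{00,10,20,21,22\}$, and elements $v_1,v_2\in C$ and $v'_1,v'_2\in C'$, such that:
\begin{enumerate}
\item[(a)] $u_{00}\le u_{10}\vee u_{20}$, \ $u_{20}\le u_{21}\vee u_{22}$, \ $u_{00}\vee u_{21}\le v_1$, \ $u_{10}\vee u_{22}\le v_2$;
\item[(b)] $u'_{00}\ge u'_{10}\wedge u'_{20}$, \ $u'_{20}\ge u'_{21}\wedge u'_{22}$, \ $u'_{00}\wedge u'_{21}\ge v'_1$, \ $u'_{10}\wedge u'_{22}\ge v'_2$;
\item[(c)] $A$ contains $(u_h,u'_h)$ for $h\in\{10,21,22\}$, as well as $(u_{20},v'_1\vee v'_2)$ and $(v_1\wedge v_2,u'_{20})$.
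\end{enumerate}
Then the elements
\[
Y:=f_2(u_{21})\vee e(v'_1),\quad W:=f_1(u_{10})\vee f_2(u_{22})\vee e(v'_2),\quad Z:=F_1(u'_{21})\wedge E(v_1)
\]
satisfy
\[
Y\le Z,\qquad f_1(u_{00})\le(Y\vee W)\wedge Z,\qquad Y\vee(W\wedge Z)\le F_2(u'_{00}).
\]
In particular, $f_1(u_{00})\le F_2(u'_{00})$ if $\bb D$ is modular.
\end{lem}
\begin{proof}
Put $\overline W:=F_2(u'_{10})\wedge F_1(u'_{22})\wedge E(v_2)$. Comparing each joinand with each meetand by Lemma \ref{maps} gives
\[
f_1(u_{00})\vee Y\le Z,\qquad Y\le F_2(u'_{00}),\qquad W\le\overline W.
\]
The only comparisons that need item (3) of that lemma are $f_2(u_{21})\le F_1(u'_{21})$, $f_1(u_{10})\le F_2(u'_{10})$ and $f_2(u_{22})\le F_1(u'_{22})$, and these come from the first three pairs in (c). The last two pairs give
\begin{align*}
f_1(u_{00})&\le f_1(u_{10})\vee f_1(u_{20})\le f_1(u_{10})\vee f_2(u_{20})\vee e(v'_1\vee v'_2)\le Y\vee W,\\
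F_2(u'_{00})&\ge F_2(u'_{10})\wedge F_2(u'_{20})\ge F_2(u'_{10})\wedge F_1(u'_{20})\wedge E(v_1\wedge v_2)\ge Z\wedge\overline W.\qedhere
\end{align*}
\end{proof}

\section{Main Theorem}\label{secmain}

\begin{thm}\label{main}
A variety of lattices has surjective epimorphisms if and only if it is trivial or is the variety of all lattices.
\end{thm}

The proof is divided into three parts and is assembled at the end of the section.

\subsection{The modular case}

\begin{lem}\label{brick}
Let $F$ be a field and $\bb C:=\Sub(F^{13})$. Then $\bb C\times\bb C$ has a proper sublattice that is epic relative to the variety of all modular lattices.
\end{lem}
\begin{proof}
For linearly independent vectors $x,w,y$, the points
\[
u_{00}=Fx,\quad u_{10}=Fw,\quad u_{20}=F(x+w),\quad u_{21}=Fy,\quad u_{22}=F(x+w+y)
\]
and the lines $v_1=u_{00}\vee u_{21}$ and $v_2=u_{10}\vee u_{22}$ satisfy (a) of Lemma \ref{pent}. Moreover $v_1\wedge v_2=F(x+y)$. Call $u_{10},u_{20},u_{21},u_{22},v_1\wedge v_2$ the five \emph{auxiliary} points of this configuration. They are distinct.

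For each of the $169$ pairs $(i,j)$ with $1\le i,j\le13$, choose such a configuration with $x$ the $i$th basis vector, so that all $845$ auxiliary points are distinct. This can be done one pair at a time with $w,y\in\{0,1\}^{13}$. Indeed, an affine line contains at most two such vectors and a plane at most four, so each choice has to avoid at most $3\cdot2\cdot845+4<2^{13}$ vectors. Dually, choose for each $(i,j)$ a configuration satisfying (b), with $u'_{00}$ the $j$th coordinate hyperplane and all $845$ auxiliary hyperplanes distinct.

For each $(i,j)$, condition (c) lists five pairs, each made of a point and a hyperplane. Let $A$ consist of all $(c,c')$ such that $c=0$, or $c'=1$, or $c\le u$ and $u'\le c'$ for a listed pair $(u,u')$. Distinct points meet in $0$ and distinct hyperplanes join to $1$, so $\bb A$ is a bridge. It omits $(1,0)$.

Let $g_1,g_2$ be homomorphisms from $\bb C\times\bb C$ to a modular lattice that agree on $A$. Take $r=r'=1$ and $s=s'=0$. Lemma \ref{pent} gives $g_1(u_{00},0)\le g_2(1,u'_{00})$ for each $(i,j)$. Joining over $i$ and meeting over $j$, we get $g_1(1,0)\le g_2(1,0)$, and by symmetry equality holds. Since $(c,c')=((1,0)\wedge(c,1))\vee(0,c')$, it follows that $g_1=g_2$.
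\end{proof}

When $F$ is finite, this is a nonsurjective epimorphism between finite lattices in the variety of modular lattices.

\begin{thm}\label{nonmod}
A nontrivial variety of lattices with surjective epimorphisms is not modular.
\end{thm}
\begin{proof}
Suppose $\V$ is modular and has surjective epimorphisms. The system consisting of a root and no inequalities is repeatable in $\bb 2$. So $P^{\otimes12}$ is satisfiable by Lemma \ref{P}, and some member of $\V$ has elements satisfying (\ref{w1}) and (\ref{w2}) for $N=12$, with $x\nleq U_0$. From $x\wedge U_{j+1}\le V_j\wedge U_{j+1}\le U_j$ we get $x\wedge U_j\le U_0$ for all $j$.

Pass to the ideal lattice, where $x$ has a lower cover $x_*\ge x\wedge U_0$. Put
\[
c_j:=U_j\vee x_*,\qquad o:=\bigwedge_jc_j,\qquad d_j:=\bigwedge_{i\ne j}c_i,\qquad t_j:=\bigvee_{i\ne j}d_i .
\]
By modularity $x\wedge c_j=x_*$, so $z:=x\vee o$ covers $o$. As $a_j\le d_j$, we have $z\le\bigvee_jd_j$. As $t_j\le c_j$, we have $z\nleq t_j$ and $d_j\wedge t_j=o$. Therefore the elements $z_j:=d_j\wedge(z\vee t_j)$ cover $o$ and are independent over it.

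If $z\le d_j\vee t$ with $t\le t_j$, then $z\le(d_j\wedge(z\vee t))\vee t\le z_j\vee t$. Applying this for each $j$ in turn gives $z\le\bigvee_jz_j$. The interval from $o$ to $\bigvee_jz_j$ is a complemented modular lattice of length $13$. It is directly indecomposable, because its atom $z$ is not below the join of any twelve of the $z_j$. By the coordinatization theorem for projective geometries, it is the subspace lattice of a $13$-dimensional space over a division ring. Hence $\Sub(F^{13})\in\V$ for the prime field $F$ of that ring, contrary to Lemma \ref{brick}.
\end{proof}

\subsection{A sequence of nonmodular lattices}

For $k\ge1$ let $\bb L_k$ have elements $o_i$ $(0\le i\le k)$ and $b_{ij}$ $(0\le i\le j\le k)$, with no $b$ below an $o$, and
\[
o_i\le o_{i'}\iff i'\le i,\qquad o_i\le b_{i'j'}\iff i'\le i,\qquad b_{ij}\le b_{i'j'}\iff i'\le i\le j\le j'.
\]
One may think of $b_{ij}$ as the interval $\{i,\dots,j\}$, and of $o_i$ as an empty interval that remembers its left end. This is a lattice: a join takes the least left end and the greatest right end present, and a meet takes the intersection, with the greatest left end.

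Put $p:=b_{00}$, $q:=o_0$ and $\ell:=b_{kk}$. Then $(p,q)$ is a slot, $\ell$ is an atom, and $\ell\nleq p$. The lattice $\bb L_1$ is the pentagon.

\begin{lem}\label{retract}
If the system $\bb L_k$ is satisfiable, then $\bb L_k\in\V$.
\end{lem}
\begin{proof}
Let $(\beta,\alpha)$ be a model. Then $S:=\{(c,d)\mid\beta(c)\le\alpha(d)\}$ is a bridge containing the order relation. Suppose $(c,d)\in S$ with $c\nleq d$, and take $c$ minimal. Then $c$ is join irreducible with lower cover $c\wedge d$. So $S$ contains a pair $(b_{jj},o_j)$ or $(o_j,o_{j+1})$. In the second case, joining with $b_{j+1,j+1}$ and then meeting with $b_{jj}$ gives $(b_{jj},o_{j+1})\in S$. In either case, joining with $o_0$ now gives $(b_{0j},o_0)\in S$. Thus $(p,q)\in S$, which is false.

So $S$ is the order relation, and the intervals from $\beta(c)$ to $\alpha(c)$ are nonempty and pairwise disjoint. Their union is a sublattice, and collapsing each interval maps it homomorphically onto $\bb L_k$.
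\end{proof}

\begin{lem}\label{step}
If $\V$ has surjective epimorphisms and $\bb L_k$ is repeatable, then $\bb L_{k+1}\in\V$.
\end{lem}
\begin{proof}
Write $\bb L:=\bb L_k$, and $0$ for its least element. By Lemma \ref{R}, the infinite nests of $\bb L\otimes R\otimes R$ and of $\bb L\otimes R^\partial\otimes R^\partial$ have models in complete lattices $\bb C,\bb C'\in\V$. We build a bridge between them to which Lemmas \ref{force} and \ref{pent} apply.

\emph{Notation.} Let $G:=\{0,1,2\}^2$. For $u\in G$, let $N(u)$ be the union of the row and the column through $u$. For $c\in L$ and $u\in G$, denote the lower and upper values of the $n$th copy by $\lo{c,u}_n$ and $[c,u]_n$ in $\bb C$, and by $\lo{c,u}'_n$ and $[c,u]'_n$ in $\bb C'$. We drop $n$ when it is fixed. The roots are
\[
(\lo{p,00},[q,22])\qquad\text{and}\qquad(\lo{p,22}',[q,00]').
\]
In both lattices, the lower value at $(c,u)$ is below the upper value at $(d,v)$ if $c\le d$ or $v\in N(u)$.

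For $S\subseteq G$ put $[c,S]:=\bigwedge_{u\in S}[c,u]$ and $\lo{c,S}':=\bigvee_{u\in S}\lo{c,u}'$. Starting from a proper superset of some $N(u)$, and repeatedly completing rows and columns that contain two points, one reaches all of $G$. So the rules of $R$ and $R^\partial$ give
\begin{equation}\label{span}
[c,S]=[c,G]\quad\text{and}\quad\lo{c,S}'=\lo{c,G}'\qquad\text{if }S\supsetneq N(u)\text{ for some }u.
\end{equation}

\emph{One copy.} Form $\bb H$ from $\bb L$ by adding a new least element $\bot$ and five pairwise incomparable elements $h_{10},h_{21},h_{22},h_a,h_t$ between $\bot$ and $\ell$. Two of these five have meet $\bot$ and join $\ell$. If $h$ is one of them and $c\in L$, then $h\vee c=\ell\vee c$, while $h\wedge c$ is $h$ if $\ell\le c$ and $\bot$ otherwise. Since $\ell\nleq p$, the pair $(p,q)$ is a slot of $\bb H$. Attach subsets of $G$ to the five elements as follows:
\[
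\begin{array}{c|ccccc}
h&h_{10}&h_{21}&h_{22}&h_a&h_t\\\hline
S_h&N(10)&N(21)&N(22)&N(20)&\{01,12\}\\
S'_h&N(10)&N(21)&N(22)&\{01,12\}&N(20)
\end{array}
\]
None of $N(00),N(10),N(20),N(21),N(22)$ contains $\{01,12\}$. Thus (\ref{span}) applies to the union of any two sets in the same row of the table, and also to each $S'_h\cup N(00)$.

Using the $n$th copies, define $\alpha_n:H\to C$ and $\beta_n:H\to C'$ by
\begin{align*}
\alpha_n(c)&:=[c,G], & \beta_n(c)&:=\lo{c,G}'\vee\lo{\ell,N(00)}' &&(c\in L),\\
\alpha_n(h)&:=[0,S_h]\wedge[\ell,G], & \beta_n(h)&:=\lo{\ell,S'_h}' &&(h\text{ in the table}),\\
\alpha_n(\bot)&:=[0,G], & \beta_n(\bot)&:=0_{\bb C'}.
\end{align*}
Then $\alpha_n$ preserves meets. For two elements of the table this is (\ref{span}). If $\ell\nleq c$, then $\alpha_n(h)\wedge\alpha_n(c)\le[\ell\wedge c,G]=[0,G]$, since $\ell$ is an atom. The other cases are clear. Likewise $\beta_n$ preserves joins: by (\ref{span}), $\beta_n(h)\vee\beta_n(h')=\lo{\ell,G}'$ for $h\ne h'$ in the table, and $\beta_n(h)\vee\beta_n(c)=\lo{\ell,G}'\vee\lo{c,G}'$.

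\emph{The bridge.} Put
\[
\tau_n:=\bigwedge_{i>n}\alpha_i(p),\qquad\tau'_n:=\bigvee_{i>n}\beta_i(q).
\]
We have $\lo{p,00}_i\le\alpha_i(p)$ and $\beta_i(q)\le[q,00]'_i$. So the nesting inequalities give
\begin{equation}\label{tail}
\lo{c,u}_n\le\tau_n\quad\text{and}\quad\tau'_n\le[c,u]'_n\qquad(c\in L,\ u\in G).
\end{equation}
Take copies $\bb H_n$ of $\bb H$, and write $h^n$ for the copy of $h$ in $\bb H_n$. Let $\bb K$ be the union of the chain
\[
\bb H_1\le\bb H_2[\bb H_1]\le\bb H_3[\bb H_2[\bb H_1]]\le\cdots
\]
with new bounds adjoined. Define $\alpha:K\to C$ and $\beta:K\to C'$ by sending bounds to bounds and setting
\[
\alpha(h^n):=\alpha_n(h)\wedge\tau_n,\qquad\beta(h^n):=\beta_n(h)\vee\tau'_n .
\]
For $i>n$, every value of $\alpha_n$ is above $[q,22]_i\ge\alpha_i(q)$, and every value of $\beta_n$ is below $\lo{p,22}'_i\le\beta_i(p)$. Hence
\[
\alpha(q^i)\le\alpha(h^n)\le\alpha(p^i),\qquad\beta(q^i)\le\beta(h^n)\le\beta(p^i)\qquad(i>n).
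\]
Together with the formulas for meets and joins in an insertion, this shows that $\alpha$ preserves meets and $\beta$ preserves joins. Consequently
\[
A:=\{(d,d')\mid d\le\alpha(z)\text{ and }\beta(z)\le d'\text{ for some }z\in K\}
\]
is a bridge. We call $z$ a \emph{witness} for $(d,d')$. Put
\[
r_n:=\lo{p,00}_n,\qquad r'_n:=\beta(p^n),\qquad s_n:=\alpha(q^n),\qquad s'_n:=[q,00]'_n .
\]
By (\ref{tail}), $(r_n,r'_n)$ and $(s_n,s'_n)$ have witnesses $p^n$ and $q^n$. The $r_n$ increase and the $s'_n$ decrease.

Suppose $(r_1,s'_1)$ had a witness $z$. If $p^1\le z$, then $\lo{p,22}'_1\le\beta(z)\le[q,00]'_1$. Otherwise $z\wedge p^1\le q^1$, and then
\[
\lo{p,00}_1\le\alpha(z)\wedge\alpha(p^1)\le\alpha(q^1)\le[q,22]_1 .
\]
Both conclusions violate the root condition of a model, so $(r_1,s'_1)\notin A$. Lemma \ref{force} now provides $m$ and maps into some $\bb D\in\V$. From here on we work in the $m$th copies. The $f_i$ are defined at all $\lo{c,u}$, the $F_i$ are defined at all $[c,u]'$, and
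\begin{equation}\label{nontriv}
f_1(\lo{p,00})\nleq F_2([q,00]').
\end{equation}

\emph{The pentagon.} For $h\in\{00,10,20,21,22\}$ let $u_h:=\lo{\ell,h}$ and $u'_h:=[0,h]'$, and put
\begin{align*}
v_1&:=[0,01]\wedge\tau_m, & v_2&:=[0,12]\wedge[\ell,G]\wedge\tau_m,\\
v'_1&:=\lo{\ell,01}'\vee\tau'_m, & v'_2&:=\lo{\ell,12}'\vee\tau'_m .
\end{align*}
Conditions (a) and (b) of Lemma \ref{pent} follow from (\ref{tail}) and the inequalities of the two systems, since $01\in N(00)\cap N(21)$ and $12\in N(10)\cap N(22)$. Note that $v'_1\vee v'_2=\beta(h_a^m)$ and $v_1\wedge v_2=\alpha(h_t^m)$. The five pairs in (c) have the witnesses $h^m_{10},h^m_{21},h^m_{22},h^m_a,h^m_t$, in that order.

Let $Y,W,Z$ be given by Lemma \ref{pent}, and for $c\in L$ put
\[
\lambda(c):=f_1(\lo{c,00})\vee Y,\qquad\mu(c):=F_2([c,00]').
\]
Then $\lambda$ preserves joins and $\mu$ preserves meets. We claim that
\begin{equation}\label{foot}
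\lambda(c)\le\mu(c)\wedge Z,\qquad\lambda(\ell)\le\lambda(0)\vee W,\qquad W\wedge Z\le\mu(0),\qquad W\le\mu(\ell).
\end{equation}
The two middle inequalities, and $Y\le\mu(0)\wedge Z$, come from Lemma \ref{pent}. We have $f_1(\lo{c,00})\le\mu(c)$ because $(\lo{c,00},[c,00]')$ has witness $c^m$, and $f_1(\lo{c,00})\le Z$ because $\lo{c,00}\le v_1$. The last inequality holds because $(u_{10},[\ell,00]')$ has witness $\ell^m$ and $v'_2\le[\ell,00]'$.

\emph{The next lattice.} The elements of $\bb L_{k+1}$ outside its interval $\bb L$ are the least element $o_{k+1}$, the atom $b:=b_{k+1,k+1}$, and the elements $d^+:=b_{i,k+1}$ for $d=b_{ik}\ge\ell$. The map $d\mapsto d^+$ is an embedding, $b\le d^+$, and for $c\in L$
\[
c\vee d^+=(c\vee d)^+,\quad c\wedge d^+=c\wedge d,\quad c\vee b=(c\vee\ell)^+,\quad c\wedge b=o_{k+1}.
\]
These formulas and (\ref{foot}) show that in the table
\[
\begin{array}{c|cccc}
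&c&d^+&b&o_{k+1}\\\hline
\text{lower}&\lambda(c)&\lambda(d)\vee W&W&\lambda(0)\wedge W\\
\text{upper}&\mu(c)\wedge Z&\mu(d)&W&W\wedge Z
\end{array}
\]
the first row preserves joins, the second preserves meets, and the first is below the second. By (\ref{nontriv}) this is a model of $\bb L_{k+1}$, and Lemma \ref{retract} applies.
\end{proof}

\begin{thm}\label{allL}
If a nontrivial variety of lattices has surjective epimorphisms, then every $\bb L_k$ belongs to it and is repeatable in it.
\end{thm}
\begin{proof}
We use induction on $k$, for all such varieties at once. By Theorem \ref{nonmod} they all contain the pentagon $\bb L_1$. Suppose they all contain $\bb L_k$, and let $\V$ be one of them. If $\bb Q\in\V$ has a slot, then $\bb L_k\in\V_{\bb Q}$ by Lemma \ref{slot}; that is, $\bb Q[\bb L_k]\in\V$. Starting with $\bb L_k$, we may therefore keep inserting a new copy of $\bb L_k$ into the slot of the latest copy without leaving $\V$. The resulting copies, listed from the innermost outwards, form a model of $\bb L_k^{(n)}$. So $\bb L_k$ is repeatable in $\V$, and $\bb L_{k+1}\in\V$ by Lemma \ref{step}.
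\end{proof}

\subsection{Refuting identities}

\begin{lem}\label{tree}
If $\bb L_k\otimes R^{\otimes n}$ is satisfiable for all $k$ and $n$, then $\V$ is the variety of all lattices.
\end{lem}
\begin{proof}
For lattice terms, write $t\preceq t'$ if $t\le t'$ holds in all lattices. Suppose that $t_1\le t_2$ holds in $\V$ but $t_1\npreceq t_2$.

Build a finite tree whose nodes are labelled by terms, starting with a root $\rho$ labelled $t_1$. Write the label of a node $v$ as a meet of variables and binary joins. For each of these joins create a \emph{fork} $\gamma$ \emph{at} $v$, consisting of two new children $\gamma1,\gamma2$ of $v$ labelled by the two joinands. Call a set of nodes \emph{closed} if it contains $v$ whenever it contains both children of some fork at $v$. Let $\bb T$ be the lattice of closed sets.

For each term $t$, the set $I(t)$ of nodes with label $\preceq t$ is closed. Evaluate each variable $z$ at $I(z)$. Induction on terms gives $t^{\bb T}\subseteq I(t)$, and induction from the leaves shows that each node belongs to the value of its label. Hence $\rho\in t_1^{\bb T}\setminus t_2^{\bb T}$. We transfer this failure to $\V$.

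Let $\Gamma$ be the set of forks, and let $k\ge1$ bound the depths of the nodes. Take a model, in some $\bb D\in\V$, of the product of $\bb L_k$ with two copies of $R$ for each fork. Denote its lower and upper values by $\lo{c,\varphi,\chi}$ and $[c,\varphi,\chi]$, where $c\in L_k$ and $\varphi,\chi:\Gamma\to\{0,1,2\}$. Thus $\lo{c,\varphi,\chi}\le[c',\varphi',\chi']$ if $c\le c'$, or $\varphi$ and $\varphi'$ agree somewhere, or $\chi$ and $\chi'$ agree somewhere. Writing numbers for constant functions, the root condition is
\begin{equation}\label{root}
\lo{b_{00},0,0}\nleq[o_0,2,2].
\end{equation}

\emph{The lower map.} Let $v$ be a node of depth $d$, and let $\Gamma_v$ be the set of forks traversed on the way from $\rho$ to $v$. Let $\varphi_v$ and $\chi_v$ vanish off $\Gamma_v$. For $\gamma\in\Gamma_v$ put $\varphi_v(\gamma):=1$, and $\chi_v(\gamma):=j$ if the path passes through $\gamma j$. Define
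\[
x_v:=\lo{b_{dd},\varphi_v,\chi_v},
\]
and, for each fork $\gamma$ at $v$,
\[
w_\gamma:=\lo{b_{dd},\varphi_v[\gamma\mapsto2],\chi_v},\qquad w'_\gamma:=\lo{o_d,\varphi_v[\gamma\mapsto1],\chi_v}.
\]
Use in turn the rule $0\le1\vee2$ at $\varphi(\gamma)$, the rule $b_{dd}\le o_d\vee b_{d+1,d+1}$, and the rule $0\le1\vee2$ at $\chi(\gamma)$. This gives
\[
x_v\le w_\gamma\vee w'_\gamma\vee x_{\gamma1}\vee x_{\gamma2}.
\]
We may assume $\bb D$ is bounded. Let $w$ be the join of all $w_\gamma$ and $w'_\gamma$. Then $\beta(S):=w\vee\bigvee_{v\in S}x_v$ is a join-preserving map from $\bb T$ to $\bb D$. Let $M$ be its largest value.

\emph{The upper map.} A \emph{strategy} is a map $\sigma:\Gamma\to\{1,2\}$. It \emph{reaches} $v$ if it agrees with $\chi_v$ on $\Gamma_v$. In that case let $U(v,\sigma)$ be the set of descendants of $v$, including $v$, that $\sigma$ reaches, and put
\[
y(v,\sigma):=[c_d,\psi_v,3-\sigma].
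\]
Here $d$ is the depth of $v$, $c_0:=o_0$, $c_d:=b_{0,d-1}$ for $d>0$, and $\psi_v$ is $0$ on $\Gamma_v$ and $2$ elsewhere. We observe:

\begin{itemize}
\item[($*$)] If $\chi=3-\chi_v$ on $\Gamma_v$, then $[c_d,\psi_v,\chi]$ is above $w$, and above $x_u$ for every $u$ that is not a descendant of $v$.
\end{itemize}

Indeed, the first coordinate takes care of all $w'_\gamma$, and of $w_\gamma$ for $\gamma\in\Gamma_v$. The value $\psi_v(\gamma)=2$ takes care of the other $w_\gamma$. If $u$ is not a descendant of $v$, then some $\gamma\in\Gamma_v$ has $\varphi_u(\gamma)=0$ or $\chi_u(\gamma)=3-\chi_v(\gamma)$.

Also $x_u\le y(v,\sigma)$ if $\sigma$ does not reach $u$. So the monotone map
\[
\alpha(S):=M\wedge\bigwedge\{y(v,\sigma)\mid U(v,\sigma)\cap S=\emptyset\}
\]
satisfies $\beta\le\alpha$.

\begin{claim*}
Let $\sigma,\sigma'$ reach $v$ and differ exactly at one fork $\gamma$, a fork at the node $u$. If $u\notin U(v,\sigma)$, then $y(v,\sigma)\ge M\wedge y(v,\sigma')$. If $u\in U(v,\sigma)$, then
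\[
y(v,\sigma)\ge M\wedge y(v,\sigma')\wedge y(\gamma j,\sigma)\wedge y(\gamma j',\sigma'),
\]
where $j=\sigma(\gamma)$ and $j'=\sigma'(\gamma)$.
\end{claim*}

Note that $\gamma\notin\Gamma_v$. Put $\chi:=(3-\sigma)[\gamma\mapsto0]$ and $y_0:=[c_d,\psi_v,\chi]$. A meet rule at $\chi(\gamma)$ gives $y(v,\sigma)\ge y(v,\sigma')\wedge y_0$.

Suppose $u\notin U(v,\sigma)$. We check that $y_0\ge M$. By ($*$) and $\chi(\gamma)=0$, it suffices to consider $x_{u'}$ for a descendant $u'$ of $v$ with $\gamma\in\Gamma_{u'}$. Then $u$ is a descendant of $v$, so $\sigma$ does not reach $u$. Thus $\chi_{u'}$ agrees with $\chi$ at a fork in $\Gamma_u$, and $x_{u'}\le y_0$.

Now suppose $u\in U(v,\sigma)$, and let $n$ be the depth of $\gamma1$. Each of the elements $x_{u'},w_\delta,w'_\delta$ whose join is $M$ has one of two properties. Either its third coordinate vanishes at $\gamma$, or its first coordinate is below $b_{nk}$ and its second is $1$ throughout $\Gamma_{\gamma1}$. Therefore
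\[
[c,\psi,\chi]\ge M\quad\text{if $c=b_{nk}$, or if $\psi$ takes the value $1$ somewhere on $\Gamma_{\gamma1}$.}
\]
Apply to $y_0$ the rule $c_d\ge c_n\wedge b_{nk}$, which holds because $c_n\wedge b_{nk}=o_n$. Then apply the rule $\bar2\ge\bar0\wedge\bar1$ in the second coordinate at each fork of $\Gamma_{\gamma1}\setminus\Gamma_v$. We obtain $y_0\ge M\wedge[c_n,\psi_{\gamma1},\chi]$. The rule $\bar0\ge\bar1\wedge\bar2$ at $\chi(\gamma)$ completes the proof of the claim.

\begin{claim*}
The map $\alpha$ preserves meets.
\end{claim*}

Let $S,S'$ be closed and put $a:=\alpha(S)\wedge\alpha(S')$. We prove that $a\le y(v,\sigma)$ whenever $U(v,\sigma)$ misses $S\cap S'$, by induction on $v$ from the leaves. We may assume $v\notin S$. Since $S$ and $S'$ are closed, there is a strategy $\sigma^*$ reaching $v$ with the following behaviour at forks outside $\Gamma_v$: from a node outside $S$ it selects a child outside $S$, and from a node in $S\setminus S'$ it selects a child outside $S'$. Then $U(v,\sigma^*)$ misses $S$, so $a\le y(v,\sigma^*)$.

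Change $\sigma$ into $\sigma^*$ one fork at a time, deepest forks first. Along any path from $v$, an intermediate strategy $\tau$ follows $\sigma$ for a while and then follows $\sigma^*$. So $U(v,\tau)$ misses $S\cap S'$. Apply the first claim to each pair of consecutive strategies. The two extra meetands, when present, are above $a$ by the induction hypothesis. Going back from $\sigma^*$ to $\sigma$, we get $a\le y(v,\sigma)$, as claimed.

To conclude, evaluate each variable $z$ in $\bb D$ at $\beta(I(z))$. Induction on terms gives $\beta(t^{\bb T})\le t^{\bb D}\le\alpha(t^{\bb T})$, and so
\[
x_\rho\le t_1^{\bb D}\le t_2^{\bb D}\le\alpha(t_2^{\bb T}).
\]
The set $\{\rho\}$ is closed and disjoint from $t_2^{\bb T}$, and $x_\rho\le\alpha(\{\rho\})$. Hence $x_\rho\le\alpha(\emptyset)\le y(\rho,1)=[o_0,2,2]$. This contradicts (\ref{root}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
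Let $\V$ be nontrivial with surjective epimorphisms. By Theorem \ref{allL} and Lemma \ref{R}, every $\bb L_k\otimes R^{\otimes n}$ is satisfiable. By Lemma \ref{tree}, $\V$ contains all lattices.

Conversely, the trivial variety clearly has surjective epimorphisms. If $\bb A$ is a proper sublattice of any lattice $\bb B$, then by \cite{Jo} some lattice contains two copies of $\bb B$ that intersect exactly in $\bb A$. So $\bb A$ is not epic relative to the variety of all lattices.
\end{proof}

\section{Definable functions and bounded lattices}\label{conseq}

A formula is \emph{primitive positive} if it is an existentially quantified conjunction of equations. A formula $\varphi(\bar x,y)$ \emph{defines a function} in $\V$ if, in every member of $\V$, each $\bar a$ admits at most one $b$ with $\varphi(\bar a,b)$. Campercholi's theorem \cite{Ca}, applied to a variety, says that $\bb A$ is epic in $\bb B$ if and only if each $b\in B$ satisfies $\bb B\vDash\varphi(\bar a,b)$ for some $\bar a$ from $A$ and some primitive positive $\varphi$ that defines a function in the variety.

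\begin{cor}
For a nontrivial variety of lattices $\V$ the following are equivalent.
\begin{enumerate}
\item $\V$ is the variety of all lattices.
\item $\V$ has the strong amalgamation property.
\item For each primitive positive $\varphi(\bar x,y)$ that defines a function in $\V$, there is a term $t$ with $\V\vDash\varphi(\bar x,y)\rightarrow y=t(\bar x)$.
\item $\V$ has surjective epimorphisms.
\end{enumerate}
\end{cor}
\begin{proof}
(1)$\Rightarrow$(2) is in \cite{Jo}.

(2)$\Rightarrow$(3). Constant assignments satisfy all lattice equations, so $\bar x$ is not empty. Let $\bb B\in\V$ be presented by the variables and equations of $\varphi$, and let $\bb A$ be generated by $\bar x$. In a strong amalgam of two copies of $\bb B$ over $\bb A$, the two copies of $y$ coincide, because $\varphi$ defines a function. Hence $y\in A$, which provides the term.

(3)$\Rightarrow$(4) follows from Campercholi's theorem, and (4)$\Rightarrow$(1) is Theorem \ref{main}.
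\end{proof}

\begin{cor}
A variety of bounded lattices has surjective epimorphisms if and only if it is trivial or is the variety of all bounded lattices.
\end{cor}
\begin{proof}
Every term is equivalent to $0$, to $1$, or to a term without constants. So a nontrivial proper variety of bounded lattices consists of the bounded members of a nontrivial proper variety of lattices $\V$. Take a proper epic $\bb A\le\bb B$ in $\V$ and adjoin the same two new bounds to both. The result is a proper epic bounded sublattice.

In the variety of all bounded lattices, let $\bb A$ be a proper bounded sublattice of $\bb B$. Take distinct lattice homomorphisms $g_1,g_2$ on $\bb B$ that agree on $A$, and restrict their codomain to the interval from $g_1(0)$ to $g_1(1)$.
\end{proof}

The proof of Lemma \ref{force} adjoins infinitely many elements to $\bb A$. Thus our argument does not decide whether every nontrivial proper variety of lattices has a nonsurjective epimorphism between \emph{finitely generated} members. The two forms of the property are known to differ for Heyting algebras \cite{BMR}, and we leave this question open for lattices.

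\end{document}
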